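\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\title{\textbf{Small cancellation over graphs of groups\\ via a complex of segments}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent {\bf Abstract.} We give a short proof of Martin's extension of a theorem of Gromov: a $C''(1/6)$ quotient of the fundamental group of a graph of groups is the fundamental group of a non-positively curved 2-dimensional complex of groups. Earlier proofs cone off the axes of the relators, fold the cones together and analyse the result. We write down directly a complex whose vertices are the axes and short segments of the Bass--Serre tree, and whose faces are Euclidean kites. Its links and stabilisers can be read off from its definition.\\

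\noindent {\bf Primary MSC.} 20F65.\\
\noindent {\bf Secondary MSC.} 20E08, 20F06.

\section{Introduction and statement of results.}

When relators are added to a group, one expects the quotient to be non-positively curved provided that the relators overlap very little. For a group acting on a tree, overlaps are measured by intersecting the axes of the relators. The condition $C''(1/6)$ bounds all these intersections by less than a sixth of the smallest translation length (see Definition~\ref{def:family}).

Gromov \cite{Gromov} showed that classical $C''(1/6)$ groups are CAT(0), by folding the relator discs together along their overlaps. Martin \cite{Martin} gave the details and extended the result to graphs of groups; he credits Vinet with an unpublished account of the classical case. Brown \cite{Brown} later found the folding argument independently, for classical presentations without proper powers, and carried it out with a CAT($-1$) metric. The purpose of this note is a simpler proof of Martin's theorem.

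\begin{thm}[{\cite[Theorem 1.1]{Martin}}]\label{main}
Let $G$ be the fundamental group of a graph of groups $G(\Gamma)$ over a finite simplicial graph, acting on its Bass--Serre tree $T$. Consider a rotation family $(A_\xi,H_\xi)_{\xi\in\Xi}$ that satisfies $C''(1/6)$ and in which, for each $\xi$:
\begin{itemize}
\item[{\normalfont (RF$_1$)}] $H_\xi$ is generated by a hyperbolic element whose axis is $A_\xi$;
\item[{\normalfont (RF$_2$)}] the setwise stabiliser $S_\xi$ of $A_\xi$ is infinite cyclic.
\end{itemize}
Then $\overline G=G/\ncl{H_\xi}$ is the fundamental group of a non-positively curved 2-dimensional complex of groups in which each local group is finite or is a subgroup of a local group of $G(\Gamma)$. The underlying complex is finite if $G\backslash\Xi$ is finite.
\end{thm}

In \cite{Martin} and \cite{Brown}, most of the geometric work goes into understanding a quotient space. A point may lie in many folded regions at once, and one has to find out what the identifications do to its link and, in \cite{Martin}, to its stabiliser. Martin then cuts the space into pieces and develops an amalgamation procedure for complexes of groups in order to reassemble them.

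Our proof has no folding and no amalgamation. We use the short segments of $T$ themselves as vertices, together with one vertex for each axis. Moving the two ends of a segment by one step each traces out a quadrilateral, and these are the faces. A segment is a single vertex however many axes contain it, so the overlaps are accounted for from the start. The metric is given by an arithmetic progression of angles. To pass from $G$ to $\overline G$, we replace the local group $S_\xi$ by $S_\xi/H_\xi$. The only outside input is the general theory in \cite{BH}.

Several ideas come from the earlier proofs. The shapes of our faces are suggested by Gromov's folded polygons (Remark~\ref{rmk:angles}). Martin associates an interval of $T$ to a point of the folded space in order to compute its stabiliser \cite[Section 5]{Martin}; we turn such intervals into the definition of the space. The count of long and short edges in Section~\ref{sec:geometry} is the one in \cite[Lemma 8.1]{Martin}. Dividing a vertex group by a normal subgroup is the familiar operation of changing the order of a cone point of an orbifold.

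As in \cite{Martin}, the theorem has the following consequence.

\begin{cor}\label{cor}
In the situation of Theorem~\ref{main}, the local groups of $G(\Gamma)$ inject into $\overline G$. Every finite subgroup of $\overline G$ is conjugate into the image of one of them or into the image of some $S_\xi$.
\end{cor}

We do not revisit the further applications in \cite{Martin}, which concern hyperbolicity and classifying spaces.\\

Section~\ref{sec:background} states the facts we need about complexes of groups, and Section~\ref{sec:quotient} describes the effect of taking quotients of vertex groups. In Section~\ref{sec:segments} we define the complex of segments and deduce the theorem from its properties, which are checked in Section~\ref{sec:geometry}.

\section{Preliminaries on complexes of groups.}\label{sec:background}

We follow \cite[Chapter III.$\cC$]{BH}. Let $Y$ be a connected simplicial complex. Each proper inclusion of simplices $\tau\subset\sigma$ is regarded as an arrow $a$ from $i(a)=\sigma$ to $t(a)=\tau$. A \textit{complex of groups} $G(\cY)$ over $Y$ consists of groups $G_\sigma$, injective homomorphisms $\psi_a\colon G_{i(a)}\to G_{t(a)}$, and elements $g_{a,b}\in G_{t(a)}$ for composable arrows $a,b$, such that
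\begin{equation}\label{eq:axioms}
\mathrm{Ad}(g_{a,b})\,\psi_{ab}=\psi_a\psi_b,\qquad \psi_a(g_{b,c})\,g_{a,bc}=g_{a,b}\,g_{ab,c}.
\end{equation}
Choose a maximal tree in the graph formed by the arrows. The \textit{fundamental group} $\pi_1(G(\cY))$ is generated by the groups $G_\sigma$ and one letter $s_a$ for each arrow, subject to the relations of the $G_\sigma$ and
\begin{equation}\label{eq:pi1}
s_a\,g\,s_a^{-1}=\psi_a(g),\qquad s_as_b=g_{a,b}\,s_{ab},\qquad s_a=1\ \text{ for $a$ in the tree}
\end{equation}
\cite[III.$\cC$.3.7]{BH}.

Suppose now that $Y$ is 2-dimensional and piecewise Euclidean, with finitely many shapes of simplices. For a vertex $v$ of $Y$, the \textit{developed link} $\Lambda_v$ is the link of the centre of the local development at $v$ \cite[III.$\cC$.4]{BH}. It is the following metric graph. It has a cell $(a,\,g\psi_a(G_{i(a)}))$ for each arrow $a$ with $t(a)=v$ and each coset of $\psi_a(G_{i(a)})$ in $G_v$. This cell is a vertex if $i(a)$ is an edge. If $i(a)$ is a triangle, the cell is an edge whose length is the angle of that triangle at $v$. The incidences are:
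\begin{equation}\label{eq:link}
\big(ab,\ g\,\psi_{ab}(G_{i(b)})\big)\quad\text{has the endpoint}\quad\big(a,\ g\,g_{a,b}^{-1}\,\psi_a(G_{i(a)})\big).
\end{equation}
The \textit{girth} of a metric graph is the infimum of the lengths of its embedded cycles. By the link criterion \cite[II.5.2 and II.5.6]{BH}, $G(\cY)$ is \textit{non-positively curved} exactly when every $\Lambda_v$ has girth at least $2\pi$.

\begin{thm}[{\cite[III.$\cC$.2.9, 3.15 and 4.11]{BH}}]\label{thm:action}
Let $G$ act without inversion on a simply connected simplicial complex $X$, with simplicial quotient $Y$. Choose a lift $\tilde\sigma$ of each simplex $\sigma$ of $Y$. There is a complex of groups $G(\cY)$ in which $G_\sigma$ is the stabiliser of $\tilde\sigma$, and such that:
\begin{itemize}
\item the image of $\psi_a$ is the stabiliser of a lift of $i(a)$ that contains the chosen lift of $t(a)$;
\item there is an isomorphism $\pi_1(G(\cY))\to G$ whose restriction to each $G_\sigma$ is conjugate to the inclusion;
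\item if $X$ is a piecewise Euclidean 2-complex and $G$ acts by isometries, then $\Lambda_v$ is $G_v$-equivariantly isometric to the link $\lk(\tilde v)$ in $X$. \qed
\end{itemize}
\end{thm}

The next result is needed only for Corollary~\ref{cor}.

\begin{thm}[{\cite[III.$\cC$.4.17]{BH}}]\label{thm:developable}
If $G(\cY)$ is non-positively curved, then its local groups inject into its fundamental group. This group acts isometrically on a complete CAT(0) complex, and the stabilisers of points are the conjugates of the local groups. \qed
\end{thm}

\section{Quotients of vertex groups.}\label{sec:quotient}

\begin{prop}\label{prop:quotient}
Let $G$ act by cellular isometries on a simply connected Euclidean polygonal complex $X$ with finitely many shapes of cells. For each vertex $v$, let $H_v$ be a possibly trivial subgroup of the stabiliser $G_v$, with $H_{gv}=gH_vg^{-1}$ for all $g\in G$. Assume that $H_v$ acts freely on $\lk(v)$ and that $H_v\backslash\lk(v)$ has girth at least $2\pi$.

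Then $G/\ncl{H_v}$ is the fundamental group of a non-positively curved complex of groups over a triangulation of $G\backslash X$. Each local group is either some $G_v/H_v$ or the stabiliser of a point of $X$ that is not a vertex.
\end{prop}

\begin{proof}
Subdivide $X$ barycentrically twice, so that $G$ acts without inversion and $Y=G\backslash X$ is simplicial. Put $H_v=1$ at the new vertices. Their links consist of arcs of length $\pi$ between two points, so the hypotheses still hold. Let $G(\cY)$ be given by Theorem~\ref{thm:action}. For a vertex $v$ of $Y$, write $H_v$ for $H_{\tilde v}$; this is a normal subgroup of $G_v$.

Replace each vertex group $G_v$ by $G_v/H_v$, and replace the maps $\psi_a$ and the elements $g_{a,b}$ with $t(a)=v$ by their projections. No arrow starts at a vertex of $Y$, so nothing else needs to change, and the identities \eqref{eq:axioms} persist. The new maps are injective, because $\psi_a(G_{i(a)})$ fixes a point of $\lk(\tilde v)$ and so meets $H_v$ trivially. We have thus defined a complex of groups.

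Its presentation \eqref{eq:pi1} is that of $\pi_1(G(\cY))=G$ with the subgroups $H_v$ killed, so its fundamental group is $G/\ncl{H_v}$. The cosets of the image of $\psi_a(G_{i(a)})$ in $G_v/H_v$ are the $H_v$-orbits of cosets of $\psi_a(G_{i(a)})$ in $G_v$. By \eqref{eq:link}, the new developed link at $v$ is therefore $H_v\backslash\lk(\tilde v)$, which has girth at least $2\pi$.
\end{proof}

\section{A non-positively curved complex of groups built from segments.}\label{sec:segments}

\begin{definition}[rotation family, condition $C''(1/6)$]\label{def:family}
A \textit{rotation family} is a collection of distinct pairs $(A_\xi,H_\xi)$, indexed by a $G$-set $\Xi$, where $H_\xi\leq G$ preserves $A_\xi\subset T$, and where $A_{g\xi}=gA_\xi$ and $H_{g\xi}=gH_\xi g^{-1}$. Assume (RF$_1$). Let $R$ be the least translation length of a generator of an $H_\xi$, and let $l_{\max}$ be the supremum of the lengths of the intersections $A_\xi\cap A_{\xi'}$ with $\xi\neq\xi'$. The condition $C''(1/6)$ is the inequality $l_{\max}<R/6$.
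\end{definition}

From now on we work under the hypotheses of Theorem~\ref{main}, and \textit{axis} means one of the lines $A_\xi$. Distinct indices give distinct axes, since $l_{\max}$ is finite. Fix an integer $L\geq1$ with
\[
l_{\max}\leq L<R/6 .
\]
If two axes share an edge, take $L=l_{\max}$. Otherwise, subdivide each edge of $T$ into seven edges and take $L=1$.

\begin{definition}[segments]
A \textit{segment} is a vertex of $T$, an edge of $T$, or a finite subpath of an axis. Segments are not oriented. If the length $|J|$ of a segment $J$ is at least $1$, let $J'$ and $J''$ be its two subsegments of length $|J|-1$, in either order. If $|J|\geq2$, let $J^\circ=J'\cap J''$.
\end{definition}

Since $L\geq l_{\max}$, a segment of length $L+1$ lies in exactly one axis. For a segment $J$, we put $\widehat J=J$ if $|J|\leq L$, and we let $\widehat J$ be the axis containing $J$ if $|J|=L+1$.

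\begin{definition}[the complex of segments]
Let $X$ be the following 2-complex.
\begin{itemize}
\item Its vertices are the segments of length at most $L$ and the axes. The \textit{height} of a segment is its length, and the height of an axis is $L+1$.
\item Two vertices are joined by an edge if one is contained in the other, as a subset of $T$, and their heights differ by $1$.
\item For each segment $J$ with $2\leq|J|\leq L+1$, there is a quadrilateral face $Q(J)$ with consecutive vertices $J^\circ,J',\widehat J,J''$. We call $J^\circ$ its \textit{bottom}, $\widehat J$ its \textit{top}, and $J',J''$ its \textit{side} vertices.
\end{itemize}
\end{definition}

\noindent\textbf{The metric.} Set
\[
\theta_j=\frac{2\pi}{3}+\frac{2\pi j}{R}\qquad(0\leq j\leq L).
\]
Since $L<R/6$, all these angles lie in $[2\pi/3,\pi)$. For $1\leq j\leq L$, let $K_j$ be a convex Euclidean kite, symmetric in its bottom-to-top diagonal, with the following angles.
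\[
\begin{array}{c|ccc}
 & \text{bottom} & \text{each side vertex} & \text{top}\\ \hline
K_j,\ j<L & \theta_{j-1} & \pi-\theta_j & \theta_{j+1}\\
K_L & \theta_{L-1} & \pi-\theta_L/2 & 2\pi/R
\end{array}
\]
In each row the four angles add up to $2\pi$, so the kite is obtained by gluing along their bases two isosceles triangles with the given bottom and top angles. Rescale $K_2,\dots,K_L$ in turn, so that the lower edges of $K_{j+1}$ are as long as the upper edges of $K_j$.

We give $Q(J)$ the shape $K_{|J|-1}$, and each edge of $X$ between heights $j$ and $j+1$ the length of a lower edge of $K_{j+1}$ or an upper edge of $K_j$. This makes $X$ a Euclidean polygonal complex with finitely many shapes. The group $G$ acts on it by cellular isometries that preserve height.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[font=\small]
\draw[thick] (0,0)--(2.2,1)--(0,1.8)--(-2.2,1)--cycle;
\node[below] at (0,0) {$J^\circ$};
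\node[above] at (0,1.8) {$J$};
\node[left] at (-2.2,1) {$J'$};
\node[right] at (2.2,1) {$J''$};
\node at (0,0.4) {$\theta_{j-1}$};
\node at (0,1.45) {$\theta_{j+1}$};
\node at (-1.15,0.97) {$\pi-\theta_j$};
\node at (1.15,0.97) {$\pi-\theta_j$};
\coordinate (P) at (5.2,0);   \coordinate (P1) at (4.9,1.8); \coordinate (P2) at (5.7,1);
\coordinate (Q) at (8.7,0);   \coordinate (Q1) at (9,1.8);   \coordinate (Q2) at (8.2,1);
\draw[dashed] (P1)--(P)--(P2) (Q1)--(Q)--(Q2);
\draw[thick] (P)--(Q) (P1)--(Q1) (P2)--(Q2) (P1)--(Q2) (P2)--(Q1);
\foreach \p in {P,P1,P2,Q,Q1,Q2} \fill (\p) circle (1.6pt);
\node[below] at (P) {$x$ inwards};
\node[below] at (Q) {$y$ inwards};
\node[above] at (P1) {$y$ outwards};
\node[above] at (Q1) {$x$ outwards};
\end{tikzpicture}
\caption{Left: the face $Q(J)$ for $|J|=j+1\leq L$. Right: a link of a segment $[x,y]$ of intermediate height, with the short edges dashed.}
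\label{fig}
\end{figure}

\begin{rmk}\label{rmk:angles}
Suppose that $6$ divides $R$. In a regular $R$-gon, take two diagonals that each cut off a sixth of the boundary. If the two arcs cut off share $j$ edges, the diagonals meet at the angle $\theta_j$. This is how our kites relate to the folded polygons of \cite{Gromov,Martin,Brown}. The proof does not use this observation.
\end{rmk}

The geometry of $X$ is summarised in the next statement, which is proved in Section~\ref{sec:geometry}.

\begin{prop}\label{prop:geometry}
\begin{enumerate}
\item[{\normalfont(i)}] The complex $X$ is contractible.
\item[{\normalfont(ii)}] The link of a vertex of height at most $L$ has girth at least $2\pi$.
\item[{\normalfont(iii)}] The link of the vertex $A_\xi$ is a line, which a generator of $H_\xi$ translates by at least $2\pi$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{main}]
Put $H_v=H_\xi$ at the vertex $v=A_\xi$, and $H_v=1$ at the other vertices of $X$. By Proposition~\ref{prop:geometry}, we may apply Proposition~\ref{prop:quotient}. It realises $\overline G$ as the fundamental group of a non-positively curved complex of groups over $G\backslash X$.

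The local group at the image of the vertex $A_\xi$ is $S_\xi/H_\xi$, which is finite by (RF$_2$). Any other local group is the stabiliser of a point of $X$ that is not a vertex of height $L+1$. This stabiliser preserves the smallest cell containing the point, and hence the unique lowest vertex of that cell, which is a segment. It therefore fixes the midpoint of this segment in $T$, so it is conjugate into a local group of $G(\Gamma)$.

Finally, $G$ acts cocompactly on $T$, and $H_\xi$ acts cocompactly on $A_\xi$. If $G\backslash\Xi$ is finite, there are thus finitely many orbits of segments of length at most $L+1$, and so finitely many orbits of cells of $X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The vertices of $T$ are vertices of $X$ at which $H_v=1$, so their stabilisers inject into $\overline G$ by Theorem~\ref{thm:developable}. A finite group of isometries of a complete CAT(0) space fixes a point \cite[II.2.8]{BH}. Hence a finite subgroup of $\overline G$ is conjugate into one of the local groups just described.
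\end{proof}

\begin{rmk}
Condition (RF$_2$) served only to show that $S_\xi/H_\xi$ is finite. Theorem~\ref{main} therefore holds as soon as the pointwise stabiliser of each axis is finite. In particular, elements of $G$ may reflect an axis.
\end{rmk}

\section{The geometry of $X$.}\label{sec:geometry}

It remains to prove Proposition~\ref{prop:geometry}.\\

\noindent\textbf{Contractibility.} Let $X_k$ be the union of the cells whose vertices have height at most $k$. Then $X_1$ is the barycentric subdivision of $T$. For $k\geq2$, the complex $X_k$ is obtained from $X_{k-1}$ by attaching one cone for each vertex of height $k$, namely the union of the faces with that top. For a segment $J$, the base of the cone is the arc $J',J^\circ,J''$. For an axis, it is the line that runs alternately through its subsegments of lengths $L$ and $L-1$. Coning off contractible subcomplexes does not change the homotopy type, so $X=X_{L+1}$ is contractible. This proves (i).\\

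The link of a vertex has a vertex for each neighbour and an edge for each corner of a face. We go through the heights in order.\\

\noindent\textbf{Height $0$.} The neighbours of a vertex $x$ of $T$ are the edges of $T$ at $x$. The corners at $x$ are the bottoms of the faces $Q(J)$, where $J$ has length $2$ and midpoint $x$. Such a segment is determined by its two edges. So a cycle in the link has at least three edges, each of length $\theta_0=2\pi/3$.\\

\noindent\textbf{Height $j$, with $0<j<L$.} A neighbour of $I=[x,y]$ is obtained by moving one of the endpoints along one edge, inwards or outwards. Each endpoint has exactly one inward move. There are three kinds of corners at $I$ (see Figure~\ref{fig}).
\begin{itemize}
\item The top of $Q(I)$, if $j\geq2$. It joins the two inward moves and has angle $\theta_j$.
\item The bottom of $Q(J)$, where $J$ extends $I$ by one edge at both ends. It joins the two corresponding outward moves and has angle $\theta_j$.
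\item A side corner of $Q(J)$, where $J$ extends $I$ by one edge at one end. It joins this outward move to the inward move of the other endpoint, and has angle $\pi-\theta_j$.
\end{itemize}
Each edge of the link joins a move of $x$ to a move of $y$, and is determined by these two moves. Hence a cycle has at least four edges.

Call the edges of the first two kinds \textit{long} and the others \textit{short}; note that $\theta_j>\pi-\theta_j$. The short edges form two disjoint stars centred at the inward moves, and each long edge goes from one star to the other. A cycle cannot stay within a star, so it has at least two long edges. Its length is therefore at least
\[
2\theta_j+2(\pi-\theta_j)=2\pi .
\]

\noindent\textbf{Height $L$.} The neighbours of $I$ are $I'$, $I''$ and the axes containing $I$. If $L\geq2$, the top of $Q(I)$ joins $I'$ to $I''$ and has angle $\theta_L$. In each axis $A$ containing $I$, exactly two segments of length $L+1$ contain $I$. Their faces give two side corners of angle $\pi-\theta_L/2$, joining $A$ to $I'$ and to $I''$. The link is thus a union of arcs from $I'$ to $I''$ with disjoint interiors. At most one has length $\theta_L$, and the others have length $2\pi-\theta_L>\pi$. A cycle consists of two of these arcs, so it has length at least $2\pi$. This completes the proof of (ii).\\

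\noindent\textbf{Height $L+1$.} The link of $A_\xi$ has a vertex for each subsegment of length $L$, and an edge of length $2\pi/R$ for each subsegment of length $L+1$. It is a line, and a generator of $H_\xi$ shifts it by at least $R$ edges. This proves (iii). \qed

\end{document}
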